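\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fC}{\mathfrak C_{2,1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\bz}{{\bar z}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Construction of the Absolute Parallelism\\[0.1cm]
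for Five-Dimensional\\[0.2cm]
Uniformly Levi Degenerate CR Structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small\sl\noindent We give a short proof of the theorem of Isaev and Zaitsev that 2-nondegenerate 5-dimensional CR-hypersurfaces of constant Levi rank 1 admit a canonical $\mathfrak{so}(3,2)$-valued absolute parallelism. In Darboux coordinates the parallelism differs from the Maurer-Cartan form by the derivative of a cubic polynomial, and two Poisson bracket computations determine this polynomial.}
\end{quotation}

\section{Introduction}\label{intro}

A 5-dimensional CR-hypersurface is a smooth manifold $M$ of dimension 5 with an involutive rank 2 subbundle $H^{(1,0)}(M)\subset T(M)\otimes\CC$ that meets its conjugate $H^{(0,1)}(M)$ only in the zero section. The sum of these two bundles is the complexification of a real subbundle $H(M)\subset T(M)$. A diffeomorphism that preserves $H^{(1,0)}$ is a CR-isomorphism. Throughout, all objects are of class $C^\infty$, no embeddability is assumed, and real linear maps are extended to complexifications without change of notation.

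The Levi form assigns to sections $Z,Z'$ of $H^{(1,0)}(M)$ the class of $i[Z,\bar Z']$ modulo $H(M)\otimes\CC$. Suppose that it has rank 1 everywhere. Then $H^{(1,0)}(M)$ has local bases $Z,K$ in which $K$ spans the kernel of the Levi form, and $M$ is called 2-nondegenerate if at every point
\begin{equation}\label{nondeg}
[K,\bar Z]\notin \CC K+H^{(0,1)}(M).
\end{equation}
The definition in \cite{IZ} is the same condition written in the dual basis. As in that article, $\fC$ denotes the class of connected 2-nondegenerate 5-dimensional CR-hypersurfaces of constant Levi rank 1.

An absolute parallelism on a manifold is a vector-valued 1-form that is bijective on each tangent space. To reduce a class of CR-structures to absolute parallelisms means to attach to each member a bundle with such a form, so that CR-isomorphisms correspond exactly to the diffeomorphisms of the bundles preserving the forms. For Levi nondegenerate hypersurfaces this was achieved by Cartan \cite{C}, Tanaka \cite{T}, and Chern and Moser \cite{CM}.

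For the class $\fC$ the problem was taken up by Ebenfelt \cite{E} and solved by Isaev and Zaitsev \cite{IZ}. They build an $\mathfrak{so}(3,2)$-valued parallelism by five successive normalizations, in the course of which the structure equations are differentiated repeatedly to find out which curvature terms can occur. Independent solutions are due to Medori and Spiro \cite{MS}, who construct a Cartan connection by a three-step tower of Tanaka type, and to Pocchiola \cite{P}, whose explicit computations were carried out by hand in \cite{FM}. The reduction also follows from the extensions of Tanaka's prolongation theory developed by Porter and Zelenko \cite{PZ} and by Gregorovi\v c \cite{G1}. Normal forms for real-analytic hypersurfaces were obtained in \cite{KK}, \cite{FMT}.

In this paper we prove the theorem of \cite{IZ} (see Theorem \ref{main}) using only Darboux's theorem and Cartan's lemma. No prolongation theory, Bianchi identity or curvature expansion is needed. The argument runs as follows. Darboux coordinates identify the frame bundle of $M$ locally with $\operatorname{Sp}(4,\RR)$, and the CR-structure is then recorded by a single function $\chi$. The candidates for the parallelism are the Maurer-Cartan form plus the derivative of a cubic polynomial $C$ in three variables $z,\bz,u$. The part of $C$ free of $u$ is read off from $\chi$. All the rest is determined by one equation, (\ref{key}), which expresses $\partial C/\partial u$ through $C$ and is solved in powers of $u$.

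Several ingredients come from earlier work. The frame bundle and the normalization conditions are those of \cite{IZ} in different notation. The observation that every structure in $\fC$ is locally the model with a deformed complex structure is due to Gregorovi\v c \cite{G2}, who uses it to describe the invariants of the parallelism constructed in \cite{G1}. Passing to the contact leaf space of the Levi foliation is also the starting point of \cite{SZ}. Our admissible forms are analogues of Fox's ambient connections on the cone over a contact manifold \cite{F} (see \cite{MaS} for the link with $\fC$), and Lemma \ref{cubic} adapts the classical fact that two torsion-free symplectic connections differ by a cubic form \cite{BCGRS}. What we add is the use of the flat structure to construct the parallelism, and the resulting reduction of the normalization process to equation (\ref{key}).

Section \ref{model} describes the model by means of quadratic forms on $\RR^4$. Section \ref{general} contains the construction and the proof of the theorem. In Section \ref{conseq} we show that the model yields the Maurer-Cartan form, and that our parallelism is the very one defined in \cite{IZ}.

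\section{The homogeneous model}\label{model}

Let $V:=\RR\times\CC\times\RR$, with coordinates $(t,z,u)$ and symplectic form
$$
\langle\,\cdot\,,\cdot\,\rangle:=dt\wedge du+i\,dz\wedge d\bz .
$$
In the basis $e:=\partial_t,\ \partial_z,\ \partial_\bz,\ \partial_u$ of $V\otimes\CC$ we have $\langle e,\partial_u\rangle=1$ and $\langle\partial_z,\partial_\bz\rangle=i$. Set $G:=\operatorname{Sp}(V)$. We identify its Lie algebra $\fg\simeq\mathfrak{so}(3,2)$ with the space of real quadratic forms on $V$, and $\fg^\CC$ with the space of complex ones. A form $q$ acts by the rule $\langle q\cdot v,v'\rangle=(\partial_{v'}q)(v)$, where $\partial_{v'}$ is the derivative along $v'$. Explicitly,
\begin{equation}\label{action}
q\cdot v=q_u(v)\,\partial_t-iq_\bz(v)\,\partial_z+iq_z(v)\,\partial_\bz-q_t(v)\,\partial_u,
\end{equation}
with letter subscripts denoting partial derivatives. The commutator of endomorphisms becomes the Poisson bracket
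\begin{equation}\label{poisson}
\{q,q'\}=q_tq'_u-q_uq'_t-i(q_zq'_\bz-q_\bz q'_z).
\end{equation}
Note that $q\cdot e=0$ if and only if $q_t=0$, and that
\begin{equation}\label{table}
\begin{gathered}
tz\cdot e=i\partial_\bz,\qquad t\bz\cdot e=-i\partial_z,\qquad t^2\cdot e=-2\partial_u,\qquad tu\cdot e=e,\\
\{tz,t\bz\}=-it^2,\qquad \{\bz^2,q\}=2i\bz q_z.
\end{gathered}
\end{equation}

Let $H\subset G$ be the subgroup preserving the ray $\RR_{>0}e$ and the complex Lagrangian plane $\Lambda:=\spn(e,\partial_\bz)$. An element $h\in H$ satisfies $he=re$ and $h\partial_\bz=A\partial_\bz+Be$, where $r>0$, $|A|=1$, $B\in\CC$. These parameters are arbitrary and determine $h\partial_u$ up to adding a real multiple of $e$. Hence $H$ is connected and 5-dimensional. Denoting its Lie algebra by $\fh$, we have the following chain of subalgebras of $\fg^\CC$:
$$
\fn:=\spn(uz,u\bz,u^2),\quad \fh^\CC=\fn+\spn(tu,z\bz),\quad \fb:=\fh^\CC+\CC z^2,\quad \fp:=\fb+\CC\, tz.
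$$
Here $\fp$ is the stabilizer of $\Lambda$ and $\fb$ that of the flag $\CC e\subset\Lambda$, so both are $H$-invariant.

Since $\fp\cap\bar\fp=\fh^\CC$, the manifold $\hat\Gamma:=G/H$ has an invariant CR-structure with $H^{(0,1)}=\fp/\fh^\CC$ at the base point. By (\ref{table}) it belongs to $\fC$, with $Z$ and $K$ represented by $t\bz$ and $\bz^2$. The Pl\"ucker embedding turns the Grassmannian of complex Lagrangian planes into a quadric in $\CC\mathbb P^4$, the group $G/\{\pm I\}$ into $\SO(3,2)^\circ$, and the orbit of $\Lambda$ into the model $\Gamma$ of \cite{IZ}, a completion of the tube over the future light cone. The stabilizer of $\Lambda$ in $G$ is $\pm H$. Thus $\hat\Gamma$ is a double cover of $\Gamma$, and $H$ is isomorphic to the isotropy group of $\Gamma$ in $\SO(3,2)^\circ$.

Let $\mu:=g^{-1}dg$ be the Maurer-Cartan form of $G$. For a $\fg^\CC$-valued function $q$, define the vector field $L_q$ by $\mu(L_q)=q$. Then
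\begin{equation}\label{bracket}
\mu([L_q,L_{q'}])=\{q,q'\}+L_q(q')-L_{q'}(q).
\end{equation}
Here and below, a vector field applied to a polynomial in $t,z,\bz,u$ acts on its coefficients.

\section{The general case}\label{general}

Let $M\in\fC$. Denote by $S$ the set of real covectors $s$ that annihilate $H(M)$ and satisfy $s(i[Z,\bar Z])>0$. It is a bundle of rays over $M$, with tautological 1-form $\theta$ and dilations $\delta_r(s):=r^2s$, $r>0$. Let $D_s\subset T_s(S)\otimes\CC$ be the preimage of $H^{(0,1)}(M)$. A {\it frame} at $s$ is a real linear map $b:T_s(S)\to V$ such that for all $Y,Y'\in T_s(S)$
\begin{equation}\label{frame}
d\theta(Y,Y')=2\langle bY,bY'\rangle,\qquad \theta(Y)=\langle e,bY\rangle,\qquad b(D_s)=\Lambda.
\end{equation}
Let $\cP_M$ be the set of all frames, with projections $\rho:\cP_M\to S$ and $\pi:\cP_M\to M$. For $h\in H$ with $he=re$ put
$$
bh:=r\,h^{-1}\circ b\circ(d\delta_r)^{-1}:\ T_{\delta_r(s)}(S)\to V.
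$$
We will see in a moment that this makes $\cP_M$ a principal $H$-bundle over $M$.

Recall Darboux's theorem: a 1-form $\vartheta$ with $\vartheta\wedge d\vartheta\ne0$ and $\vartheta\wedge(d\vartheta)^2=0$ everywhere is locally a nonvanishing multiple of $dy_1+y_2dy_3$, for functions $y_1,y_2,y_3$ with independent differentials (see Theorem 3.1 in Chapter II of \cite{BCGGG}). It applies to any local section of $S$, whose differential has rank 2 on $H(M)$, with kernel spanned by $K,\bar K$. The $V$-valued function
$$
y:=\Bigl(1,\ \tfrac12(y_2+iy_3),\ y_1+\tfrac12y_2y_3\Bigr)
$$
satisfies $\langle y,dy\rangle=dy_1+y_2dy_3$. This form changes sign if we conjugate the second component of $y$ and negate the third. Hence $M$ is covered by open sets $U$ that carry a basis $Z,K$ and a submersion $y:U\to\{t=1\}\subset V$ for which $\vartheta:=\langle y,dy\rangle$ is a section of $S$. We call $(U,y)$ a {\it Darboux chart}.

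Fix such a chart. Since $d\vartheta(Y,Y')=2\langle Yy,Y'y\rangle$, the 2-dimensional kernel of $dy$ is spanned by $K,\bar K$. By the sign condition in the definition of $S$, we can scale $Z$ so that $\langle Zy,\bar Zy\rangle=i$. Then
\begin{equation}\label{gamma}
\gamma e:=y,\qquad \gamma\partial_z:=Zy,\qquad \gamma\partial_\bz:=\bar Zy,\qquad \gamma\partial_u:=\partial_u
\end{equation}
defines a smooth map $\gamma:U\to G$. Next, define a submersion $x:S|_U\to V$ by $x(r^2\vartheta_p):=ry(p)$. For $s$ lying over $p\in U$ it satisfies
$$
\theta=\langle x,dx\rangle,\qquad d\theta(Y,Y')=2\langle Yx,Y'x\rangle,\qquad dx(D_s)=\gamma(p)\Lambda.
$$
In particular, $d\theta$ has rank 4. The first condition in (\ref{frame}) therefore means that $b=g^{-1}\circ dx_s$ for a unique $g=g(b)\in G$. The other two then read $ge=x(s)$ and $g\Lambda=\gamma(p)\Lambda$. Thus $b\mapsto(\pi(b),g(b))$ identifies $\pi^{-1}(U)$ with
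$$
\{(p,g)\in U\times G:\ g\in\gamma(p)H\},
$$
and $x\circ\delta_r=rx$ gives $g(bh)=g(b)h$. As $b$ and $(p,g)$ depend smoothly on each other, $\cP_M$ is a smooth principal $H$-bundle.

The bundle $\cP_M$ carries a $V$-valued 1-form $\sigma$ and an involutive complex distribution $\cD$, defined without reference to a chart:
$$
\sigma_b:=b\circ d\rho,\qquad \cD:=(d\pi)^{-1}\bigl(H^{(0,1)}(M)\bigr).
$$
On $\pi^{-1}(U)$ we write $\mu$ for the pull-back $g^{-1}dg$. Differentiating $ge=x\circ\rho$ gives
\begin{equation}\label{solder}
\mu\cdot e=\sigma.
\end{equation}
The first lemma compares the CR-structure with that of the model.

\begin{lemma}\label{chart}\sl
The form $\mu$ is an absolute parallelism on $\pi^{-1}(U)$, so the fields $L_q$ are defined there and obey {\rm(\ref{bracket})}. There is a smooth complex-valued function $\chi$ such that
\begin{equation}\label{chi}
\mu(\cD)=\fb+\CC\,(tz+\chi\bz^2),
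\end{equation}
and $L_q\chi=0$ for all $q\in\fn$.
\end{lemma}

\begin{pf}
Consider the $\fg^\CC$-valued function $\kappa:=\gamma^{-1}K(\gamma)$ on $U$. Applying $K$ to (\ref{gamma}) and using $Ky=0$, we get
$$
\kappa\cdot e=0,\qquad \kappa\cdot\partial_z=\gamma^{-1}[K,Z]y,\qquad \kappa\cdot\partial_\bz=\gamma^{-1}[K,\bar Z]y.
$$
By involutivity, the second vector has no $\partial_\bz$-component. By (\ref{nondeg}), the third has a nonzero $\partial_z$-component. In view of (\ref{action}), this says that $\kappa_t=0$, $\kappa_{zz}=0$ and $\kappa_{\bz\bz}\neq0$. So $\kappa$ is a nonzero multiple of $\bz^2$ modulo $\fh^\CC$.

Let $\cK:=(d\pi)^{-1}(\CC\bar K)$. Since $\mu$ maps vertical vectors onto $\fh$, we obtain $\mu(\cK)=\fb$ along the section $g=\gamma$, hence everywhere by $H$-equivariance. Consequently, $\mu$ is a bijection between the 7-dimensional spaces $\cK+\bar\cK$ and $\fb+\bar\fb$. If $\mu(Y)=0$, then $Y$ annihilates $ge=x\circ\rho$, and therefore $y\circ\pi$. Thus $Y\in\cK+\bar\cK$, and so $Y=0$. As $\dim\cP_M=10$, the first statement follows.

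By (\ref{frame}), some $Y\in\cD$ has $\sigma(Y)=i\partial_\bz=tz\cdot e$. By (\ref{solder}), $\mu(Y)-tz$ is free of $t$, so it lies in $\fb+\CC\bz^2$. Since $\cK$ has codimension 1 in $\cD$, this gives (\ref{chi}). The function $\chi$ is unique, and it is smooth because $\cD$ is.

Finally, let $q\in\fn$. The fields $L_q$ and $L_{tz+\chi\bz^2}$ lie in $\cD$, hence so does their commutator. By (\ref{bracket}), the value of $\mu$ on it is
$$
(-zq_u+itq_\bz)-2i\chi\bz q_z+(L_q\chi)\,\bz^2\equiv(L_q\chi)\,\bz^2\pmod{\fb},
$$
because $q$ is free of $t$ and $q_z,q_\bz$ are multiples of $u$. Now (\ref{chi}) forces $L_q\chi=0$.
\end{pf}

We call a $\fg$-valued 1-form $\omega$ on an open subset of $\cP_M$ {\it admissible} if
\begin{equation}\label{adm}
\omega\cdot e=\sigma,\qquad d\sigma+\omega\wedge\sigma=0,
\end{equation}
where $(\omega\wedge\sigma)(Y,Y'):=\omega(Y)\cdot\sigma(Y')-\omega(Y')\cdot\sigma(Y)$.

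\begin{lemma}\label{cubic}\sl
The admissible forms on $\pi^{-1}(U)$ are exactly the forms
\begin{equation}\label{omega}
\omega(Y)=\mu(Y)+\partial_{\sigma(Y)}C,
\end{equation}
where $C$ is a real homogeneous cubic polynomial in $z,\bz,u$ whose coefficients are smooth functions on $\pi^{-1}(U)$. Each of them is an absolute parallelism, and the vector field $X_q:=\omega^{-1}(q)$ equals $L_{q-\partial_{q\cdot e}C}$.
\end{lemma}

\begin{pf}
The form $\mu$ is admissible by (\ref{solder}) and the Maurer-Cartan equation. Hence $\mu+\eta$ is admissible if and only if $\eta\cdot e=0$ and $\eta\wedge\sigma=0$. In real linear coordinates $v^j$ on $V$, write $\eta=\frac12\sum\eta_{jk}v^jv^k$ with $\eta_{jk}=\eta_{kj}$. The second condition reads $\sum_k\eta_{jk}\wedge\sigma^k=0$, and the $\sigma^k$ are pointwise independent by (\ref{solder}) and Lemma \ref{chart}. By Cartan's lemma, the condition holds if and only if $\eta_{jk}=\sum_lc_{jkl}\sigma^l$ with $c_{jkl}$ symmetric in $k,l$, and hence in all indices. This means that $\eta=\partial_\sigma C$ for $C=\frac16\sum c_{jkl}v^jv^kv^l$. The condition $\eta\cdot e=0$ then says that $C_t=0$.

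We have $\omega(L_q)=q+N(q)$, where $N(q):=\partial_{q\cdot e}C$. Since $N(q)$ is free of $t$, we get $N^2=0$, so $1+N$ has inverse $1-N$.
\end{pf}

By (\ref{table}), $X_q=L_q$ for $q\in\fb+\bar\fb$, while
\begin{equation}\label{fields}
X_{tz}=L_{tz-iC_\bz},\qquad X_{t\bz}=L_{t\bz+iC_z},\qquad X_{t^2}=L_{t^2+2C_u}.
\end{equation}
In particular, for $q\in\fh$ the field $X_q$ is the fundamental vector field generated by $q$. We call an admissible form $\omega$ {\it normal} if
\begin{itemize}
\item[(a)] $X_{tz}$ lies in $\cD$;
\item[(b)] the coefficient of $\bz^2$ in $\omega([X_{\bz^2},X_{tz}])$ is zero;
\item[(c)] $[X_{tz},X_{t\bz}]=-iX_{t^2}$.
\end{itemize}
These conditions do not involve a chart. Note that (a) and (\ref{chi}) give $\omega(\cD)=\fp$.

\begin{lemma}\label{normal}\sl
There is exactly one normal form $\omega$ on $\pi^{-1}(U)$.
\end{lemma}

\begin{pf}
Write $C=c_0+uc_1+u^2c_2+u^3c_3$, where $c_k$ is a real form of degree $3-k$ in $z,\bz$, and let
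$$
c_0=\alpha\bz^3+\beta z\bz^2+\bar\beta z^2\bz+\bar\alpha z^3.
$$

We first show that (a) and (b) determine $c_0$. Since $C_\bz\equiv3\alpha\bz^2$ modulo $\fb$, formulas (\ref{chi}), (\ref{fields}) turn (a) into $-3i\alpha=\chi$. Next, (\ref{table}), (\ref{bracket}), (\ref{omega}) yield
$$
\omega([X_{\bz^2},X_{tz}])=2it\bz+2\bz C_{z\bz}-iL_{\bz^2}(C_\bz)+2C_z,
$$
in which the coefficient of $\bz^2$ is $6\beta-3iL_{\bz^2}\alpha$. So (a) and (b) together are equivalent to
\begin{equation}\label{c0}
\alpha=\frac i3\,\chi,\qquad \beta=-\frac16\,L_{\bz^2}\chi.
\end{equation}
Fix $c_0$ accordingly. We have $\{\bz^2,\fn\}\subset\fn$ and $\bar\fn=\fn$, so Lemma \ref{chart} implies
\begin{equation}\label{inv}
L_q(c_0)=0\quad\text{for all } q\in\fn.
\end{equation}

We now turn to (c). By (\ref{poisson}),
$$
\{tz-iC_\bz,\ t\bz+iC_z\}=-it^2+i(z\partial_z+\bz\partial_\bz)C_u-i(C_{z\bz}^2-C_{zz}C_{\bz\bz}).
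$$
According to (\ref{bracket}) and (\ref{fields}), condition (c) states that this expression plus $iX_{tz}(C_z)+iX_{t\bz}(C_\bz)$ equals $-i(t^2+2C_u)$. That is, (c) is the equation
\begin{equation}\label{key}
(2+z\partial_z+\bz\partial_\bz)\,C_u=C_{z\bz}^2-C_{zz}C_{\bz\bz}-2\Re X_{tz}(C_z).
\end{equation}
Both sides are real quadratic forms in $z,\bz,u$. Comparing the coefficients of $u^k$, we obtain the equivalent system
\begin{equation}\label{rec}
(k+1)(4-k)\,c_{k+1}=Q_k-2\Re X_{tz}(\partial_zc_k),\qquad k=0,1,2.
\end{equation}
Here $Q_k$ is the coefficient of $u^k$ in $C_{z\bz}^2-C_{zz}C_{\bz\bz}$, which depends only on $c_0,\dots,c_k$, and
\begin{equation}\label{X}
X_{tz}=L_{tz}-i\sum_{j=0}^2L_{u^j\partial_\bz c_j}.
\end{equation}

It remains to check that the terms of (\ref{X}) with $j>k$ contribute nothing to the $k$th equation. For $k=0$ this follows from (\ref{inv}), so the first equation determines $c_1$. It expresses the coefficients of $c_1$ as polynomials in the functions $\phi$ and $L_q\phi$, where $\phi$ is a coefficient of $c_0$ and $q\in\{tz,t\bz,z^2,z\bz,\bz^2\}$. For these $q$ we have $\{u^2,q\}=-2uq_t\in\fn$, so (\ref{inv}) gives
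$$
L_{u^2}L_q\phi=L_qL_{u^2}\phi+L_{\{u^2,q\}}\phi=0.
$$
Hence $L_{u^2}(c_1)=0$. The term $j=2$ of (\ref{X}) is a multiple of $L_{u^2}$, which settles the case $k=1$. For $k=2$ there is no such term. Thus (\ref{rec}) is a recursion, with exactly one solution $c_1,c_2,c_3$, and this solution is real and smooth.
\end{pf}

An open subset of a Darboux chart is again a Darboux chart, so the forms given by Lemma \ref{normal} agree on overlaps. They define the unique normal form on $\cP_M$, which we denote by $\omega_M$. This brings us to the main result.

\begin{theorem}\label{main}\sl
For every $M\in\fC$, the form $\omega_M$ is an $\mathfrak{so}(3,2)$-valued absolute parallelism on the principal $H$-bundle $\cP_M$, and it takes the value $q$ on the fundamental vector field of each $q\in\fh$. For all $M,\tilde M\in\fC$:

\noindent{\rm(i)} every CR-isomorphism $f:M\to\tilde M$ is covered by exactly one bundle isomorphism $F:\cP_M\to\cP_{\tilde M}$ with $F^*\omega_{\tilde M}=\omega_M$;

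\noindent{\rm(ii)} every diffeomorphism $F:\cP_M\to\cP_{\tilde M}$ with $F^*\omega_{\tilde M}=\omega_M$ is a bundle isomorphism and covers a CR-isomorphism $M\to\tilde M$.
\end{theorem}

\begin{pf}
Only (i) and (ii) remain to be proved. A CR-isomorphism $f$ induces the diffeomorphism $f_S:S\to\tilde S$, $s\mapsto s\circ df^{-1}$, which respects $\theta$, $D_s$ and $\delta_r$. Hence $F(b):=b\circ df_S^{-1}$ is a bundle isomorphism over $f$ that respects $\sigma$ and $\cD$. The form $F^*\omega_{\tilde M}$ is then normal, so it equals $\omega_M$.

For uniqueness, suppose that $F$ covers the identity of $M$ and preserves $\omega_M$. Then it preserves $\sigma$ and $\langle e,\sigma\rangle=\rho^*\theta$. The value of the last form at $b$ is $\rho(b)\circ d\pi$, whence $\rho\circ F=\rho$. Now $F^*\sigma=\sigma$ reads $F(b)\circ d\rho=b\circ d\rho$, so $F(b)=b$.

In (ii), the map $F$ takes fundamental vector fields to the corresponding fundamental vector fields. Since $H$ is connected, $F$ is $H$-equivariant and covers a diffeomorphism $f:M\to\tilde M$. It also takes $\cD=\omega_M^{-1}(\fp)$ to $\tilde\cD=\omega_{\tilde M}^{-1}(\fp)$. Therefore $df$ maps $H^{(0,1)}(M)$ onto $H^{(0,1)}(\tilde M)$.
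\end{pf}

\section{Consequences of Theorem \ref{main}}\label{conseq}

We begin with the model, and then identify $\omega_M$ with the parallelism of \cite{IZ}.

\begin{corollary}\label{mc}\sl
The pair $(\cP_{\hat\Gamma},\omega_{\hat\Gamma})$ is isomorphic to $(G,\mu)$. Likewise, $(\cP_\Gamma,\omega_\Gamma)$ is isomorphic to $\SO(3,2)^\circ$ with its Maurer-Cartan form.
\end{corollary}

\begin{pf}
The 1-form $\langle ge,d(ge)\rangle=\langle e,\mu\cdot e\rangle$ on $G$ annihilates $L_q$ for $q\in\fp+\bar\fp$. Its value at $g$ therefore descends to a covector $s(g)$ at $gH$, which lies in $S$ because $\langle e,i\{t\bz,tz\}\cdot e\rangle=2$. If $h\in H$ and $he=re$, then $s(gh)=r^2s(g)$. Hence $x(s(g)):=ge$ defines a submersion $x:S\to V$ with
$$
\theta=\langle x,dx\rangle,\qquad x\circ\delta_r=rx,\qquad dx(D_{s(g)})=g(\fp\cdot e)=g\Lambda.
$$
It follows that $g\mapsto g^{-1}\circ dx_{s(g)}$ is an isomorphism of principal bundles $G\to\cP_{\hat\Gamma}$, under which $\sigma=\mu\cdot e$ and $\cD=\mu^{-1}(\fp)$. By (\ref{table}), the form $\mu$ is normal, so $\omega_{\hat\Gamma}=\mu$. The statement about $\Gamma$ follows on dividing by $\{\pm I\}$.
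\end{pf}

Define the curvature by $\Omega_M:=d\omega_M+\omega_M\wedge\omega_M$, so that for constant $q,q'\in\fg^\CC$
\begin{equation}\label{curv}
\Omega_M(X_q,X_{q'})=\{q,q'\}-\omega_M([X_q,X_{q'}]).
\end{equation}

\begin{corollary}\sl
The curvature $\Omega_M$ vanishes identically if and only if $M$ is locally CR-equivalent to $\Gamma$.
\end{corollary}

\begin{pf}
If $\Omega_M=0$, then locally $\omega_M$ is the pull-back of $\mu$ under a map into $G$ (see Theorem 1.2.4 in \cite{CS}). Composing this map with a local section of $\cP_M$ and the projection $G\to\hat\Gamma$ gives a local diffeomorphism, which is CR because $\omega_M(\cD)=\fp$. The converse follows from Theorem \ref{main} and Corollary \ref{mc}.
\end{pf}

Finally, we give the dictionary with \cite{IZ}. That article uses $5\times5$ matrices, left actions and right-invariant forms, where we use quadratic forms, right actions and left-invariant forms. Let $b^t,b^z,b^u$ be the components of a frame $b$. The maps $s\mapsto\frac i2s$ and $b\mapsto(\frac i2b^u,b^z,\overline{b^z},2b^t)$ identify $S$ and $\cP_M$ with the bundles $\cP^1$ and $\cP^2$ of \cite{IZ}. Write
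$$
\omega_M=i\omega^0t^2+\Re\bigl(2i\omega^1t\bz-i\theta^2\bz^2+\varphi^1u\bz\bigr)+(\Re\varphi^2)\,tu+(\Im\varphi^2)\,z\bz+\tfrac i4\psi u^2,
$$
with $\omega^0,\psi$ imaginary-valued, and put $\varphi:=2\Re\varphi^2$. Then $\sigma=(\frac12\varphi,\omega^1,-2i\omega^0)$, and (\ref{adm}) becomes
\begin{align*}
d\omega^0&=-\omega^1\wedge\bar\omega^1-\omega^0\wedge\varphi,\\
d\omega^1&=\theta^2\wedge\bar\omega^1-\omega^1\wedge\varphi^2-\omega^0\wedge\varphi^1,\\
d\varphi&=\omega^1\wedge\bar\varphi^1+\bar\omega^1\wedge\varphi^1+2\omega^0\wedge\psi.
\end{align*}
These are the structure equations of Section 3 in \cite{IZ}, where $\omega^0$ is called $\omega$. The 2-forms $\Theta^2,\Phi^1,\Phi^2,\Psi$ defined there are the components of the curvature:
$$
\Omega_M=\Re\bigl(-i\Theta^2\bz^2+\Phi^1u\bz\bigr)-i\Phi^2z\bz+\tfrac i4\Psi u^2.
$$
Condition (a) says that $\theta^2$ is, at each point, the pull-back of a covector complex-linear on $H(M)$. By (\ref{curv}), condition (b) is $\Theta^2_{2\bar1}=0$, and condition (c) is $\Theta^2_{1\bar1}=\Phi^1_{1\bar1}=\Phi^2_{1\bar1}=\Psi_{1\bar1}=0$. These are precisely the requirements that single out the parallelism in \cite{IZ}, so the two parallelisms coincide.

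\end{document}
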